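\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsfonts, amsmath, amssymb, amsthm, enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\nc}{NC}
\DeclareMathOperator{\ii}{I}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\tg}{\tilde{\gamma}}

\title{Sharp domination bounds for the collapsibility of noncover complexes of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\HH$ be a hypergraph on $n$ vertices.
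Its {\em noncover complex} consists of the vertex sets that miss some edge.
Kim and Kim bounded the Leray number of this complex in terms of three domination numbers, in two cases under a restriction on the edge sizes.
We introduce a domination parameter $\gamma_p(\HH)$ and prove, with no such restriction, that the noncover complex is $(n-\gamma_p(\HH)-1)$-collapsible and that the $(\gamma_p(\HH)-1)$-skeleton of the independence complex is shellable.
For all $s\leq r$ and hypergraphs with edge sizes between $s$ and $r$, we determine the best possible bound on the collapsibility number, and on the Leray number, in terms of each of the three domination numbers.
We also show that shellability cannot be strengthened to vertex decomposability, even for $3$-uniform hypergraphs.
\end{abstract}

\section{Introduction}
A {\em hypergraph} $\HH$ on a finite set $V$ is a family of non-empty subsets of $V$, its {\em edges}.
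We write $n=|V|$ throughout.
A vertex $v$ is a {\em loop} if $\{v\}\in\HH$, and is {\em isolated} if it lies in no edge.
The sets that contain no edge are {\em independent}, and they form the {\em independence complex} $\ii(\HH)$.
A set meeting every edge is a {\em cover}, and the remaining sets form the {\em noncover complex} $\nc(\HH)$.

We write $\Delta_U$ for the complex of all subsets of $U$, and we distinguish the {\em void complex} $\emptyset$ from $\{\emptyset\}$.
The {\em Alexander dual} of a complex $K$ on $V$ is $K^\vee=\{\sigma\subset V: V\setminus\sigma\notin K\}$.
Thus
\[\nc(\HH)=\ii(\HH)^\vee=\bigcup_{e\in\HH}\Delta_{V\setminus e}.\]
This paper determines how far the domination numbers of $\HH$ control the structure of $\nc(\HH)$.

\subsection{Collapsibility and shellability of simplicial complexes}
Let $K'\subset K$ be complexes such that $K\setminus K'$ is an interval $[\rho,\sigma]=\{\alpha:\rho\subset\alpha\subset\sigma\}$, where $\rho\subset\sigma$.
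Then $\sigma$ is the only maximal face of $K$ containing $\rho$.
We call the passage from $K$ to $K'$ a {\em collapse} with {\em bottom} $\rho$ and {\em top} $\sigma$.
The case $\rho=\sigma$ is allowed.

\begin{itemize}
\item $K$ is {\em $d$-collapsible} if it can be reduced to the void complex by collapses whose bottoms have size at most $d$. The least such $d$ is the {\em collapsibility number} $C(K)$.
\item $K$ is {\em pure shellable} of dimension $d-1$ if it can be reduced to the void complex by collapses whose tops have size exactly $d$. Read backwards, the tops form a shelling in the usual sense.
\item The {\em Leray number} $L(K)$ is the least $d\geq0$ such that $\tilde H_i(K[W];\mathbb Z_2)=0$ for all $i\geq d$ and all induced subcomplexes $K[W]$.
\end{itemize}
Wegner~\cite{Weg75} proved that $L(K)\leq C(K)$.
The {\em $k$-skeleton} of $K$ consists of its faces of size at most $k+1$.

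\subsection{Domination numbers for hypergraphs}
As in \cite{KK21}, a set $W$ {\em dominates} a vertex $v$ if some edge $e$ satisfies $v\in e\subset W\cup\{v\}$.
Let $D(W)$ be the set of vertices dominated by $W$.
Note that $W\subset D(W)$ whenever $W$ is a union of edges.
For $A\subset V$, let $\gamma(\HH;A)$ be the least size of a set $W$ with $A\subset D(W)$.
An independent set is {\em strongly independent} if it meets each edge at most once.
We consider three parameters.
\begin{itemize}
\item The {\em strong total domination number} is $\tg(\HH)=\gamma(\HH;V)$.
\item The {\em strong independence domination number} $\gamma_{si}(\HH)$ is the maximum of $\gamma(\HH;A)$ over strongly independent sets $A$.
\item The {\em edgewise-domination number} $\gamma_E(\HH)$ is the least number of edges whose union dominates $V$.
\end{itemize}

Kim and Kim showed that $\tilde H_i(\ii(\HH);\mathbb Z_2)=0$ for $i\leq g-2$, where $g$ is the largest of $\lceil\tg(\HH)/2\rceil$, $\gamma_{si}(\HH)$ and $\gamma_E(\HH)$ \cite[Corollary 1.5]{KK21}.
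For Leray numbers they proved the following.

\begin{theorem}[{\cite[Theorem 1.6]{KK21}}]\label{kk}
If $\HH\neq\emptyset$ has no isolated vertices, then $L(\nc(\HH))\leq n-g-1$ in each of these cases:
\begin{enumerate}[(a)]
\item $g=\lceil\tg(\HH)/2\rceil$, and all edges have size at most $3$;
\item $g=\gamma_{si}(\HH)$, and all edges have size at most $2$;
\item $g=\gamma_E(\HH)$.
\end{enumerate}
\end{theorem}

They also showed that (a) and (b) fail for larger edges.
Choi, Kim and Park~\cite{CKP20} proved (b) for the collapsibility number when $\HH$ is a graph.
Santhanam, Shukla and Singh~\cite{SSS} extended this to hypergraphs, using a weaker notion of domination (see Section~\ref{sec:other}).
For the weaker notion, an edgewise bound on Leray numbers is due to Dao and Schweig~\cite{DS15a}, and Shen~\cite{Shen} proved its analogue for prime filtrations.
We know of no earlier collapsibility version of (a) or (c) for hypergraphs.

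We now define one parameter that accounts for all these bounds.
Fix $A\subset V$.
A sequence of edges $\FF=(e_1,\ldots,e_k)$, $k\geq0$, is {\em $A$-frugal} if each set $e_i\setminus(e_1\cup\cdots\cup e_{i-1})$ has at least two vertices and meets $A$.
Put
\[U(\FF)=e_1\cup\cdots\cup e_k,\qquad c(\FF)=|U(\FF)|-k,\qquad X(\FF)=A\setminus D(U(\FF)).\]
Frugality gives $c(\FF)\geq k$, and hence $|U(\FF)|\leq2c(\FF)$.
Taking minima over $A$-frugal sequences, define
\[\gamma_p(\HH;A)=\min\{c(\FF)+|X(\FF)|\},\qquad
\gamma_\infty(\HH;A)=\min\{c(\FF):X(\FF)=\emptyset\},\]
where $\min\emptyset=\infty$.
So an undominated vertex of $A$ incurs a penalty of $1$ in $\gamma_p$, and an infinite penalty in $\gamma_\infty$.
The empty sequence shows that $\gamma_p(\HH;A)\leq|A|$.
Finally, let
\[\gamma_p(\HH)=\max_{A\subset V}\gamma_p(\HH;A),\qquad\gamma_\infty(\HH)=\max_{A\subset V}\gamma_\infty(\HH;A).\]
Dominating sequences of this kind, with $A=V$ and no penalty term, were used by Aharoni, Berger, Guo and Kotlar~\cite[Section 7.2]{ABGK} to bound the connectivity of $\ii(\HH)$.

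\subsection{Main results}
Our first theorem has no hypothesis on edge sizes or isolated vertices.

\begin{theorem}\label{main}
Let $\HH$ be a hypergraph with at least one edge. Then
\begin{enumerate}[(a)]
\item $\nc(\HH)$ is $(n-\gamma_p(\HH)-1)$-collapsible;
\item the $(\gamma_p(\HH)-1)$-skeleton of $\ii(\HH)$ is pure shellable of dimension $\gamma_p(\HH)-1$;
\item $\ii(\HH)$ is homotopically $(\gamma_\infty(\HH)-2)$-connected.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:main}.
Parts (a) and (b) are the new content.
Part (c), which comes from the same decomposition, is a variant of the connectivity bounds in \cite{AB06,ABGK,Tay}.

Our second theorem is the optimal form of Theorem~\ref{kk} for every range of edge sizes.
We write $s^*=\max\{s-2,0\}$.

\begin{theorem}\label{sharp}
Let $1\leq s\leq r$ and $r\geq2$.
Let $\HH\neq\emptyset$ have no isolated vertices, and suppose that $s\leq|e|\leq r$ for every $e\in\HH$.
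Then
\[L(\nc(\HH))\leq C(\nc(\HH))\leq n-g-1\]
for each of the following values of $g$:
\begin{enumerate}[(a)]
\item $g=\left\lceil\frac{\tg(\HH)+s^*}{2}\right\rceil$ if $r\leq3$, and $g=s+\left\lfloor\frac{\tg(\HH)-s}{r-1}\right\rfloor$ if $r\geq4$ and $\tg(\HH)>s$;
\item $g=s+\left\lfloor\frac{\gamma_{si}(\HH)-s}{r-1}\right\rfloor$;
\item $g=\gamma_E(\HH)+s^*$.
\end{enumerate}
Each bound is best possible: for all $s$ and $r$, and every value greater than $s$ of the domination number involved, some such $\HH$ has $L(\nc(\HH))=n-g-1$.
\end{theorem}

The proof is in Section~\ref{sec:sharp}.
For $s=1$ the three values of $g$ become
\begin{equation}\label{rankonly}
\left\lceil\frac{\tg(\HH)}{\max\{2,r-1\}}\right\rceil,\qquad\left\lceil\frac{\gamma_{si}(\HH)}{r-1}\right\rceil,\qquad\gamma_E(\HH).
\end{equation}
We will see that these are always at most $\gamma_p(\HH)$, so they also give shellable skeleta.
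In particular, all of Theorem~\ref{kk} holds for collapsibility numbers.
If $s\geq2$, the only value excluded in (a) is $\tg(\HH)=s$.
There (c) gives $g=s-1$, and a single edge shows that this is optimal.

It is natural to ask whether the skeleton in Theorem~\ref{main}(b) is even vertex decomposable, as happens in the degree bound for graphs of Dochtermann and Engstr\"om~\cite{DE09}.
In Section~\ref{sec:vd} we show that it need not be.

\begin{theorem}\label{notvd}
For every $g\geq3$ there is a $3$-uniform hypergraph $\HH$ with no isolated vertices such that $\tg(\HH)\geq2g$ and $\gamma_E(\HH)\geq g$, but no skeleton of $\ii(\HH)$ of dimension at least $2$ is vertex decomposable.
\end{theorem}

Section~\ref{sec:remarks} treats connectivity, rainbow covers, and the relation to other known bounds.

\section{Proof of Theorem~\ref{main}}\label{sec:main}
We first reduce independence complexes by collapses with large tops.
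Alexander duality turns these into collapses with small bottoms, which we use to remove the simplices $\Delta_{V\setminus e}$ from $\nc(\HH)$ one at a time.

\subsection{Annihilation and frugal sequences}
The first lemma shows that extra vertices can be used for domination at a cost of $1$ each.

\begin{lemma}\label{extra}
Let $\FF$ be an $A$-frugal sequence of length $k$, and let $W\supset U(\FF)$ satisfy $A\subset W\cup D(W)$.
Then $\gamma_p(\HH;A)\leq|W|-k$.
\end{lemma}
\begin{proof}
Among all pairs $(\FF,W)$ that satisfy the hypotheses and have the given value of $|W|-k$, choose one with $k$ largest.
Write $U=U(\FF)$.

Suppose that some $a\in X(\FF)$ is not in $W$.
Then $a\in D(W)$, so there is an edge $f$ with $a\in f\subset W\cup\{a\}$.
Since $U$ does not dominate $a$, the set $f\setminus U$ contains $a$ and at least one more vertex.
Appending $f$ to $\FF$ and adding $a$ to $W$ preserves the hypotheses and the value of $|W|-k$.
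This contradicts the choice of $k$.

Hence $X(\FF)\subset W$. As $X(\FF)$ is disjoint from $U$, we get $c(\FF)+|X(\FF)|\leq|W|-k$.
\end{proof}

For $S\subset V$, let $\HH\neg S=\{e\setminus S:e\in\HH,\ e\not\subset S\}$, a hypergraph on $V\setminus S$.
When $S$ is an edge, this is the edge-annihilation of \cite{KK21}.
If $\GG\subset\HH\neg S$ and $U$ dominates $v$ in $\GG$, then $S\cup U$ dominates $v$ in $\HH$.

\begin{lemma}\label{lift}
Let $A,S\subset V$, and let $\GG\subset\HH\neg S$ be a hypergraph on $V\setminus S$.
\begin{enumerate}[(i)]
\item $\gamma_p(\HH;A)\leq\gamma_p(\GG;A\setminus S)+|S|$.
\item Suppose that $S\in\HH$, $|S|\geq2$ and $S\cap A\neq\emptyset$.
For every $(A\setminus S)$-frugal sequence $\FF$ of $\GG$ there is an $A$-frugal sequence $\FF'$ of $\HH$ with $c(\FF')=c(\FF)+|S|-1$ and $X(\FF')\subset X(\FF)$.
Consequently,
\[\gamma_p(\HH;A)\leq\gamma_p(\GG;A\setminus S)+|S|-1,\]
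and the same holds for $\gamma_\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\FF=(e_1\setminus S,\ldots,e_k\setminus S)$ be $(A\setminus S)$-frugal in $\GG$, where $e_i\in\HH$.
Then $(e_1,\ldots,e_k)$ is $A$-frugal in $\HH$, and its union lies in $S\cup U(\FF)$.
Moreover, $S\cup U(\FF)$ dominates $A\setminus(S\cup X(\FF))$ in $\HH$.
For (i), apply Lemma~\ref{extra} with $W=S\cup U(\FF)\cup X(\FF)$.
For (ii), take $\FF'=(S,e_1,\ldots,e_k)$.
\end{proof}

\subsection{Collapsing independence complexes}
For graphs, one can decompose $\ii(G)$ by deleting the neighbors of a fixed vertex one by one \cite{Zie94,DE09}.
For hypergraphs we delete the faces $e\setminus\{v\}$, where $e$ runs over the edges through a fixed vertex $v$.
This creates new non-faces, but they are all edges of $\HH\neg\{v\}$, so Lemma~\ref{lift} still applies.

\begin{proposition}\label{peel}
For every hypergraph $\HH$ and every $A\subset V$, the complex $\ii(\HH)$ can be reduced to the void complex by collapses $[\rho,\sigma]$ such that $|\sigma|\geq\gamma_p(\HH;A)$, and $|\sigma|\geq\gamma_\infty(\HH;A)$ whenever $\rho=\sigma$.
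\end{proposition}
\begin{proof}
We use induction on $n$.
If every vertex of $A$ is a loop, in particular if $n=0$, then both parameters are $0$, and we remove maximal faces one at a time.

Otherwise fix $v\in A$ that is not a loop.
Let $e_1,\ldots,e_m$ be the edges containing $v$, where $m\geq0$, and put $\tau_i=e_i\setminus\{v\}\neq\emptyset$.
Define
\[K_i=\{\alpha\in\ii(\HH):\tau_j\not\subset\alpha\text{ for all }j\leq i\},\qquad0\leq i\leq m,\]
so that $K_0=\ii(\HH)$.

We first reduce $K_{i-1}$ to $K_i$.
If $\tau_i\notin K_{i-1}$, the two complexes are equal.
Suppose $\tau_i\in K_{i-1}$, and let
\[\GG_i=\{f\setminus e_i:f\in\HH,\ v\notin f\}\cup\{e_j\setminus e_i:j<i\}.\]
These sets are non-empty because $\tau_i\in K_{i-1}$.
So $\GG_i\subset\HH\neg e_i$ is a hypergraph on $V\setminus e_i$.
A face of $K_{i-1}$ containing $\tau_i$ cannot contain $v$, and therefore
\[K_{i-1}\setminus K_i=\{\tau_i\cup\alpha:\alpha\in\ii(\GG_i)\}.\]
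Apply the induction hypothesis to $\GG_i$ and $A\setminus e_i$, and replace each collapse $[\rho,\sigma]$ by $[\rho\cup\tau_i,\sigma\cup\tau_i]$.
This gives a sequence of collapses from $K_{i-1}$ to $K_i$.
Every top has grown by $|e_i|-1$ vertices, so both required inequalities follow from Lemma~\ref{lift}(ii).

It remains to reduce $K_m$.
A set belongs to $K_m$ if and only if it contains no $\tau_j$ and no edge avoiding $v$.
Thus $K_m$ is the cone over $\ii(\HH\neg\{v\})$ with apex $v$.
Apply the induction hypothesis to $\HH\neg\{v\}$ and $A\setminus\{v\}$, and replace each $[\rho,\sigma]$ by $[\rho,\sigma\cup\{v\}]$.
These collapses reduce $K_m$ to the void complex.
Their tops have size at least $\gamma_p(\HH;A)$ by Lemma~\ref{lift}(i), and no top equals its bottom.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b) and (c)]
For (b), let $d=\gamma_p(\HH)$.
By Proposition~\ref{peel}, $\ii(\HH)$ can be reduced to the void complex by collapses with tops of size at least $d$.
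If one of them, $[\rho,\sigma]$, has $|\rho|\leq d<|\sigma|$, choose $u\in\sigma\setminus\rho$ and replace it by $[\rho\cup\{u\},\sigma]$ followed by $[\rho,\sigma\setminus\{u\}]$.
All tops still have size at least $d$.
After finitely many replacements, every collapse has $|\rho|>d$ or $|\sigma|=d$.
Collapses of the first kind do not touch the $(d-1)$-skeleton, and those of the second kind lie inside it.
The latter therefore reduce the skeleton to the void complex.

For (c), let $g=\gamma_\infty(\HH)$; we may assume $g\geq1$.
Apply Proposition~\ref{peel} to a set $A$ attaining $g$, and read the collapses backwards.
The first step creates a simplex with at least one vertex.
A later step with $\rho\neq\sigma$ preserves the homotopy type.
A step with $\rho=\sigma$ attaches a cell of dimension at least $g-1$.
Hence $(g-2)$-connectedness is preserved throughout.
\end{proof}

\subsection{Collapsing noncover complexes}
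Adding one edge at a time is the method of Meshulam~\cite{Mes03} and of Kim and Kim~\cite{KK21}, who apply the Mayer--Vietoris sequence at each step.
Proposition~\ref{peel} lets us replace the exact sequence by collapses.

\begin{lemma}\label{criterion}
Let $f_1,\ldots,f_M$ be an ordering of the edges of $\HH$, where $M\geq1$, and let $\HH_i=\{f_1,\ldots,f_{i-1}\}\neg f_i$, a hypergraph on $V\setminus f_i$.
If $\gamma_p(\HH_i)\geq g+1-|f_i|$ for every $i$, then $\nc(\HH)$ is $(n-g-1)$-collapsible.
\end{lemma}
\begin{proof}
Let $N_i=\bigcup_{j\leq i}\Delta_{V\setminus f_j}$, so that $N_0$ is void and $N_M=\nc(\HH)$.
We reduce $N_i$ to $N_{i-1}$ by collapses with bottoms of size at most $n-g-1$.
If $f_j\subset f_i$ for some $j<i$, then $N_i=N_{i-1}$.
Otherwise, writing $Y=V\setminus f_i$, we have
\[N_i=N_{i-1}\cup\Delta_Y,\qquad N_{i-1}\cap\Delta_Y=\nc(\HH_i).\]

Take Alexander duals with respect to $Y$.
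If $K\setminus K'=[\rho,\sigma]$, then $(K')^\vee\setminus K^\vee=[Y\setminus\sigma,Y\setminus\rho]$.
The dual of the void complex is $\Delta_Y$.
So Proposition~\ref{peel} for $\HH_i$, dualized and read backwards, reduces $\Delta_Y$ to $\nc(\HH_i)$ by collapses whose bottoms have size at most
\[|Y|-\gamma_p(\HH_i)\leq(n-|f_i|)-(g+1-|f_i|)=n-g-1.\]
None of the removed faces lies in $N_{i-1}$.
Taking the union of each intermediate complex with $N_{i-1}$ gives the required collapses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let $g=\gamma_p(\HH)=\gamma_p(\HH;A)$.
Loops are dominated by every set, so removing them from $A$ cannot decrease $\gamma_p(\HH;A)$.
We may thus assume that $A$ contains no loop.
Order the edges so that those disjoint from $A$ come first.

If $f_i\cap A=\emptyset$, then no edge of $\HH_i$ meets $A$, and $\gamma_p(\HH_i;A)=|A|\geq g\geq g+1-|f_i|$.
If $f_i$ meets $A$, then $|f_i|\geq2$, and Lemma~\ref{lift}(ii) gives $\gamma_p(\HH_i;A\setminus f_i)\geq g+1-|f_i|$.
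Now apply Lemma~\ref{criterion}.
\end{proof}

\section{Sharp bounds for noncover complexes}\label{sec:sharp}
In this section we prove Theorem~\ref{sharp}, and $\HH$, $s$, $r$ satisfy its hypotheses.
Since no vertex is isolated, any one vertex can be dominated by at most $r-1$ vertices, and also by one edge.

\begin{lemma}\label{compare}
Let $\FF$ be an $A$-frugal sequence of $\HH$, and write $c=c(\FF)$ and $X=X(\FF)$.
\begin{enumerate}[(i)]
\item Suppose that $A=V$, and that $\FF$ is non-empty or $s=1$. Then
\[\gamma_E(\HH)\leq c+|X|-s^*,\qquad\tg(\HH)\leq2c+(r-1)|X|-s^*.\]
\item If $A$ is strongly independent, then $\gamma(\HH;A)\leq c+(r-1)|X|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k$ be the length of $\FF$ and $U=U(\FF)$.
In (i), we have $c\geq k+s^*$: the first edge contributes at least $1+s^*$ to $c$, and each later edge at least $1$.
The claim follows from $\gamma_E(\HH)\leq k+|X|$ and $\tg(\HH)\leq|U|+(r-1)|X|$, since $|U|=c+k$.

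In (ii), the edges of $\FF$ contain one vertex of $A$ each, and these vertices are distinct.
So $|U\setminus A|=c$.
Since no edge has two vertices in $A$, the set $U\setminus A$ dominates $A\setminus X$.
\end{proof}

If $s\geq2$ and $A=V$, the empty sequence has $c+|X|=n$, while a single edge has $c+|X|\leq n-1$.
Hence Lemma~\ref{compare}(i) always applies to a sequence attaining $\gamma_p(\HH;V)$.
We obtain
\begin{equation}\label{ineq}
\gamma_p(\HH)\geq\max\left\{\frac{\tg(\HH)+s^*}{\max\{2,r-1\}},\ \frac{\gamma_{si}(\HH)}{r-1},\ \gamma_E(\HH)+s^*\right\},
\end{equation}
which proves the assertion made after \eqref{rankonly}.

The extremal examples will rely on the following fact.

\begin{observation}\label{lower}
If $\sigma$ is a maximal independent set, then $V\setminus\sigma$ is a minimal cover.
It induces the boundary of a simplex in $\nc(\HH)$, so $L(\nc(\HH))\geq n-|\sigma|-1$.
\end{observation}

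\subsection{Edgewise-domination numbers}
The bound in Theorem~\ref{sharp}(c) follows from \eqref{ineq} and Theorem~\ref{main}(a).
So does the bound in Theorem~\ref{sharp}(a) for $r\leq3$.
The next example shows that both are sharp.

\begin{example}\label{ex:cone}
Let $G$ be either a matching with $m\geq1$ edges, or the disjoint union of a $5$-cycle and a matching with $m-2\geq0$ edges.
Add a set $Z$ of $s^*$ new vertices, and let $\HH=\{Z\cup e:e\in G\}$.
Every edge has size $\max\{s,2\}$.

A set dominates all vertices of $\HH$ exactly when it contains $Z$ and a neighbor of every vertex of $G$.
So $\tg(\HH)=s^*+2m$ in the first case, and $\tg(\HH)=s^*+2m-1$ in the second.
These values include every integer greater than $s$.
In the first case we also have $\gamma_E(\HH)=m$.
The union of $Z$ and a maximal independent set of $G$ is a maximal independent set of $\HH$, of size
\[s^*+m=\left\lceil(\tg(\HH)+s^*)/2\right\rceil.\]
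Now apply Observation~\ref{lower}.
\end{example}

\subsection{Strong total domination numbers}
For $r\geq4$, inequality \eqref{ineq} need not give the exact bound.
We obtain it by choosing the order of the edges in Lemma~\ref{criterion} more carefully.

\begin{proof}[Proof of the bound in Theorem~\ref{sharp}(a) for $r\geq4$]
Write $\tg=\tg(\HH)>s$, $m=\lfloor(\tg-s)/(r-1)\rfloor$ and $g=s+m$.
Thus $s+(r-1)m\leq\tg$.
For an edge $e$, let $X_e=V\setminus D(e)$.
Call $e$ {\em critical} if $|e|=s$ and $|X_e|\leq m$.

\begin{claim}\label{critical}
If $e$ is critical, then $|X_e|=m\geq1$, and every edge $h$ containing a vertex $x\in X_e$ satisfies $|h|=r$ and $h\cap(e\cup X_e)=\{x\}$.
\end{claim}

To see this, choose an arbitrary edge $h_x\ni x$ for each $x\in X_e$.
The union of $e$ and the sets $h_x\setminus\{x\}$ dominates $V$.
Its size is at most $s+(r-1)|X_e|\leq s+(r-1)m\leq\tg$, so equality holds throughout.
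Hence $|X_e|=m$, and $m\geq1$ because $\tg>s$.
Also, the sets $h_x\setminus\{x\}$ have size $r-1$ and are disjoint from $e$ and from each other.
If an edge contained distinct $x,x'\in X_e$, we could use it as both $h_x$ and $h_{x'}$, violating disjointness.
This proves the claim.

Order the edges so that the critical ones come first.
By Lemma~\ref{criterion}, it suffices to rule out $\gamma_p(\HH_i)\leq g-|f|$, where $f=f_i$.
Suppose this inequality holds.
Then $\HH_i$ has a $(V\setminus f)$-frugal sequence $\FF$ with $c+|X|\leq g-|f|$, where $c=c(\FF)$ and $X=X(\FF)$.
Put $j=|f|-s+c\geq0$, so that $|X|\leq m-j$.
The set $f\cup U(\FF)$ dominates $V\setminus X$ in $\HH$.
Therefore
\[\tg\leq|f|+2c+(r-1)|X|\leq s+2j+(r-1)(m-j)\leq\tg-(r-3)j.\]
As $r\geq4$, we get $j=0$.
So $|f|=s$, the sequence $\FF$ is empty, $X_f\subset X$, and $|X|\leq m$.
Thus $f$ is critical, and $X=X_f$ by Claim~\ref{critical}.

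Choose $x\in X$, an edge $h\ni x$, and $b\in h\setminus\{x\}$.
By Claim~\ref{critical}, $b\notin f\cup X$.
Since $\FF$ is empty, this means that $b$ is a loop of $\HH_i$.
So some edge $f'$ preceding $f$ has $f'\setminus f=\{b\}$, and $f'$ is critical by the choice of order.
The edge $h$ contains $x$ and meets $f'$ in a vertex other than $x$.
Hence $x\notin X_{f'}$, by Claim~\ref{critical} applied to $f'$.
It follows that $f\cup\{b\}$ dominates $x$ as well as $V\setminus X$.
This gives
\[\tg\leq s+1+(r-1)(m-1)<\tg,\]
a contradiction.
\end{proof}

The following construction extends \cite[Example 4.3]{KK21}.
It shows that this bound is sharp, and it will also serve for part (b).

\begin{example}\label{ex:pendant}
Let $\gamma\geq s$ be an integer and let $m=\lceil(\gamma-s+1)/(r-1)\rceil$.
Write $\gamma-s+1=t_1+\cdots+t_m$ with $1\leq t_j\leq r-1$.
Take disjoint sets $Z,T_1,\ldots,T_m$ with $|Z|=s-1$ and $|T_j|=t_j$, and further vertices $y,x_1,\ldots,x_m$.
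Let $T=T_1\cup\cdots\cup T_m$, and choose $Z_j\subset Z$ of size $\max\{s-1-t_j,0\}$.
Define
\[\HH=\{\{x_j\}\cup T_j\cup Z_j:1\leq j\leq m\}\cup\{Z\cup\{b\}:b\in T\cup\{y\}\}.\]
All edge sizes lie between $s$ and $r$.

Let $A=\{y,x_1,\ldots,x_m\}$, omitting $y$ when $s=1$.
This set is strongly independent, and each of its vertices lies in exactly one edge.
Every set dominating $A$ therefore contains $Z\cup T$.
Conversely, $Z\cup T$ dominates all vertices.
Hence $\gamma_{si}(\HH)=\tg(\HH)=\gamma$.
On the other hand, $Z\cup\{x_1,\ldots,x_m\}$ is a maximal independent set, of size
\[s-1+m=s+\left\lfloor(\gamma-s)/(r-1)\right\rfloor.\]
Now apply Observation~\ref{lower}.
\end{example}

\subsection{Strong independence domination numbers}
By Example~\ref{ex:pendant}, only the upper bound in part (b) remains.

\begin{proof}[Proof of the bound in Theorem~\ref{sharp}(b)]
Let $A$ be strongly independent with $\gamma(\HH;A)=\gamma_{si}(\HH)=:\gamma$, and let $g=s+\lfloor(\gamma-s)/(r-1)\rfloor$.
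Order the edges so that those disjoint from $A$ come first.
We verify the hypothesis of Lemma~\ref{criterion}.

Suppose that $f_i\cap A=\emptyset$. Then $\gamma_p(\HH_i;A)=|A|$.
Since $\gamma-s<\gamma\leq(r-1)|A|$, we have $|A|\geq g+1-s\geq g+1-|f_i|$.

Suppose that $f_i$ meets $A$, so that $|f_i|\geq2$.
Take a sequence attaining $\gamma_p(\HH_i;A\setminus f_i)$, lift it to $\HH$ by Lemma~\ref{lift}(ii), and apply Lemma~\ref{compare}(ii).
This gives
\[\gamma\leq|f_i|-1+(r-1)\gamma_p(\HH_i;A\setminus f_i).\]
If $\gamma_p(\HH_i)\leq g-|f_i|$, then, using $r\geq2$ and $|f_i|\geq s$,
\[\gamma\leq|f_i|-1+(r-1)(g-|f_i|)\leq s-1+(r-1)(g-s)\leq\gamma-1,\]
which is impossible.
\end{proof}

\section{Vertex decomposability}\label{sec:vd}
A pure complex $K$ is {\em vertex decomposable} \cite{PB80} if it is a simplex, or if it has a vertex whose link and deletion are vertex decomposable and whose deletion has the same dimension as $K$.
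Such complexes are shellable, and hence connected when their dimension is positive.

\begin{lemma}\label{dense}
Let $K$ be a vertex decomposable complex of dimension at least $2$ on $N$ vertices, in which every pair of vertices is a face.
For every $3\leq m\leq N$, some $m$ vertices span at least $\binom{m-1}{2}$ triangles of $K$.
\end{lemma}
\begin{proof}
We use induction on $N$. The statement is clear for a simplex.
Otherwise let $v$ be a vertex as in the definition.
The induction hypothesis for the deletion of $v$ settles all $m\leq N-1$, and shows that at least $\binom{N-2}{2}$ triangles avoid $v$.
The link of $v$ is connected and has $N-1$ vertices, so at least $N-2$ triangles contain $v$.
In total there are at least $\binom{N-1}{2}$ triangles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{notvd}]
Let $\ell=3g$ and $q=\binom{\ell}{2}$, and fix $m\geq3$ with $\binom{m-1}{2}>2qm$.
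Form a random $3$-uniform hypergraph $\HH$ on $n$ vertices by making each triple a {\em non-edge} with probability $p=n^{-1/(2q)}$, independently.
The triangles of $\ii(\HH)$ are the non-edges, and every pair is a face.
Consider three events as $n\to\infty$.
\begin{itemize}
\item Some vertex is isolated. This has probability at most $np^{\binom{n-1}{2}}\to0$.
\item Some $\ell$-set $W$ dominates $V$. The vertices outside $W$ escape domination independently, each with probability $p^q=n^{-1/2}$. So this has probability at most $n^\ell(1-n^{-1/2})^{n-\ell}\to0$.
\item Some $m$ vertices span at least $\binom{m-1}{2}$ non-edges. This has probability at most $n^m2^{\binom m3}p^{\binom{m-1}{2}}\to0$.
\end{itemize}
For large $n$, choose $\HH$ avoiding all three events.
Then $\tg(\HH)>3g$, and so $\gamma_E(\HH)>g$.
By Lemma~\ref{dense}, no skeleton of $\ii(\HH)$ of dimension at least $2$ is vertex decomposable.
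\end{proof}

By \eqref{ineq} and Theorem~\ref{main}(b), the $(g-1)$-skeleton of this complex is nevertheless pure shellable.

\section{Concluding remarks}\label{sec:remarks}
\subsection{Connectivity of independence complexes}
Theorem~\ref{main}(c) gives the optimal form of \cite[Corollary 1.5]{KK21} for a given minimum edge size.

\begin{corollary}\label{conn}
Let $\HH\neq\emptyset$ have no isolated vertices and no edge of size less than $s$.
Then $\ii(\HH)$ is $(g-2)$-connected, where
\[g=\max\left\{\left\lceil(\tg(\HH)+s^*)/2\right\rceil,\ \gamma_{si}(\HH),\ \gamma_E(\HH)+s^*\right\}.\]
For every $s$, none of the three terms can be increased.
\end{corollary}
\begin{proof}
Lemma~\ref{compare} with $X=\emptyset$ shows that $\gamma_\infty(\HH)\geq g$.
Here we use that a sequence dominating $V$ is non-empty when $s\geq2$.

In Example~\ref{ex:cone}, $\ii(G)$ is a sphere of dimension $m-1$, and $\nc(\HH)=\nc(G)$.
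Alexander duality gives $\tilde H_{m+s^*-1}(\ii(\HH);\mathbb Z_2)\neq0$.
When $G$ is a matching, all three terms equal $m+s^*$.
For the second term, take a strongly independent set with one vertex from each edge of $G$.
\end{proof}

The terms involving $\tg$ and $\gamma_E$ can also be deduced from the recursive bounds in \cite{ABGK,Tay}.

\subsection{Rainbow covers of hypergraphs}
Given covers $X_1,\ldots,X_t$, call a set {\em rainbow} if its elements can be assigned to distinct sets $X_i$ containing them.
The following extends \cite[Section 5.2]{KK21} to all edge sizes.

\begin{corollary}
Let $\HH\neq\emptyset$, and let $g$ be $\gamma_p(\HH)$ or any value provided by Theorem~\ref{sharp}.
Then any $n-g$ covers of $\HH$ have a rainbow cover.
In the extremal examples for Theorem~\ref{sharp}, $n-g-1$ covers do not suffice.
\end{corollary}
\begin{proof}
We use the colorful Helly argument for collapsible complexes (see \cite{KM05}).
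Suppose that all rainbow sets lie in $\nc(\HH)$.
In a reduction with bottoms of size at most $n-g-1$, let $[\rho,\sigma]$ be the first collapse that removes a rainbow set.
Then $\rho$ is rainbow and leaves some $X_i$ unused.
For every $x\in X_i$, the set $\rho\cup\{x\}$ is rainbow, so it is still present before this collapse and lies in $\sigma$.
Thus the cover $X_i$ is contained in the noncover $\sigma$, a contradiction.

The extremal examples have a minimal cover of size $n-g$.
Fewer than $n-g$ copies of it have no rainbow cover.
\end{proof}

\subsection{Other bounds on collapsibility}\label{sec:other}
Suppose that $\HH$ has no isolated vertices.
Let $t(\HH)$ be the maximum, over independent sets $A$, of the least size of a set $W\subset V\setminus A$ such that every vertex of $A$ shares an edge with a vertex of $W$.
Dao and Schweig~\cite{DS15b} proved that $L(\nc(\HH))\leq n-t(\HH)-1$ (see \cite[Section 5.3]{KK21}).
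Santhanam, Shukla and Singh~\cite{SSS} proved the same bound for $C(\nc(\HH))$.

Theorem~\ref{main}(a) contains these results, because $\gamma_p(\HH)\geq t(\HH)$.
Indeed, let $A$ be independent and let $\FF$ be $A$-frugal.
The set $U(\FF)\setminus A$ has at most $c(\FF)$ vertices, and each vertex of $A\setminus X(\FF)$ shares an edge with one of them.
Each vertex of $X(\FF)$ needs at most one more.

Theorem~\ref{main}(a) also contains a general criterion of Lew~\cite{Lew19}, which builds on work of Matou\v{s}ek and Tancer.
In our language, it says the following: if no edge of $\HH$ contains another, and $\lambda$ is the greatest length of a sequence of edges in which each edge has a vertex outside the earlier ones, then $C(\nc(\HH))\leq\lambda-1$.
Take a sequence $\FF$ attaining $\gamma_p(\HH;V)$.
For each $v\in D(U(\FF))\setminus U(\FF)$, append an edge $e$ with $e\setminus U(\FF)=\{v\}$.
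The result has length $n-\gamma_p(\HH;V)$, so $n-\gamma_p(\HH)-1\leq\lambda-1$.
The difference can be large: a path has $\lambda=n-1$ and $\gamma_p\geq n/4$.

One graph parameter that our method does not reach is the vector domination number $\Gamma(G)$ of Aharoni, Berger and Meshulam~\cite{ABM05}, which bounds the real homological connectivity of $\ii(G)$.
We do not know whether $\nc(G)$ is $(n-\lceil\Gamma(G)\rceil-1)$-collapsible for every graph $G$ with no isolated vertices.

\end{document}
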